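\documentclass[12pt,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\lmax}{\lambda_{\sf max}}

\begin{document}

\title{An Elementary Derivation of the Maximum Eigenvalue Distribution in MIMO Dual-Hop AF Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the determinant formula of Zhong, Ratnarajah, Jin and Wong for the cumulative distribution function (cdf) of the maximum eigenvalue that governs optimal beamforming in multiple-input multiple-output (MIMO) dual-hop amplify-and-forward (AF) systems. The outage event is written as a matrix inequality, and the columns of the first-hop channel are moved to the other side of it one at a time. Each move amounts to integrating the columns of a determinant, so a single induction covers every antenna configuration. The proof uses no correlated Wishart distribution, no unitary group integral and no limit of coalescing eigenvalues. The only random matrix result it quotes is the eigenvalue density of an uncorrelated Wishart matrix. As a by-product, the probability density function (pdf) is expressed as a single determinant.
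\end{abstract}

\section{Introduction}
Fixed-gain AF relaying extends the range of a multiple antenna link without requiring channel knowledge at the relay. With optimal single stream beamforming, the signal-to-noise ratio (SNR) of such a link is proportional to the maximum eigenvalue $\lmax$ of a matrix built from the two hops. Zhong, Ratnarajah, Jin and Wong \cite[Theorem 1]{Zhong} found the exact cdf of $\lmax$ for arbitrary antenna numbers. Their formula extends an earlier one for Rayleigh product channels \cite{JinProduct}, and it is the basis of their outage, error rate and capacity analysis.

The proof in \cite{Zhong} conditions on the second hop and quotes two formulas of Kang and Alouini for the maximum eigenvalue of a correlated Wishart matrix, one for the full-rank case and one for the singular case. Each is averaged over a transformed eigenvalue density taken from \cite{JinCapacity}, and the two outcomes are then merged. Most of the difficulty lies in the quoted formulas. Their usual derivation passes through the joint eigenvalue density of a correlated Wishart matrix \cite{James,Chiani}. Putting this density in determinant form requires the Harish-Chandra--Itzykson--Zuber (HCIZ) integral, or the equivalent identity for hypergeometric functions of two matrix arguments, and the singular case requires a degenerate version of it \cite{Onatski}.

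Wishart matrices have also been studied by adding one Gaussian rank-one term at a time. The eigenvalue law of one such step is well known \cite{ForresterRains,DiekerWarren}, and rests on a change of variables used by Anderson \cite{Anderson}. Kuijlaars \cite[Sec.~5]{Kuijlaars} observed that the step acts on a determinantal density by convolving each of its functions with an exponential. However, a Wishart matrix built in this way starts from zero, so that a second transition law is needed while it is singular \cite[Sec.~5]{Kuijlaars}. Moreover, in \cite{DiekerWarren} correlation is introduced through the HCIZ integral.

Motivated by this, we run the rank-one recursion in the opposite direction. The outage event has the form ${\bf G}{\bf G}^\dag\prec{\bf Z}$, where ${\bf G}$ is an uncorrelated Gaussian matrix and ${\bf Z}$ depends only on the second hop. We subtract the rank-one terms of ${\bf G}{\bf G}^\dag$ from ${\bf Z}$. The eigenvalues are then distinct at every step, so the singular case needs no separate treatment. The correlation is merely the starting point of the recursion, so no group integral arises.

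The main contribution of the paper is the resulting proof of \cite[Theorem 1]{Zhong} in its full generality. The rank-one law is not new, and our induction step is the dual of Kuijlaars' observation; both are proved here in a few lines. The final averaging is the same device as in \cite{Zhong,Chiani}. To our knowledge, what is new is the backward recursion and its solution by one identity for incomplete gamma functions.

Section II describes the system, Section III states the results on $\lmax$, Section IV relates them to the system performance, and Section V concludes. The proofs are in the appendices.

We write $(\cdot)^\dag$ for the conjugate transpose, ${\tt E}$ for expectation, and $K_\nu$ for the modified Bessel function of the second kind. A matrix in $\mathcal{CN}^{k\times l}$ has independent circularly symmetric complex Gaussian entries of zero mean and unit variance. The relation ${\bf A}\prec{\bf B}$ means that ${\bf B}-{\bf A}$ is positive definite, and $\Delta({\bf z})=\prod_{j<k}(z_k-z_j)$ is the Vandermonde determinant. Empty sums are $0$, and $0^0=1$.

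\section{System Model}
The model is that of \cite{Zhong}. The source, relay and destination have $n_s$, $n_r$ and $n_d$ antennas, and the two hops are independent matrices ${\bf H}_1\in\mathcal{CN}^{n_r\times n_s}$ and ${\bf H}_2\in\mathcal{CN}^{n_d\times n_r}$. The source sends a symbol $\xi$ of power $\rho$ along a unit vector ${\bf b}$, and the relay scales its input by $\sqrt a$. The destination therefore observes
\begin{equation}
\sqrt a\,{\bf H}_2{\bf H}_1{\bf b}\,\xi+\sqrt a\,{\bf H}_2{\bf n}_1+{\bf n}_2,
\end{equation}
where ${\bf n}_1$ and ${\bf n}_2$ are independent white noise vectors of unit variance. The best linear combiner attains the SNR $a\rho\,{\bf b}^\dag{\bf Q}{\bf b}$, where
\begin{equation}\label{eq:Q}
{\bf Q}={\bf H}_1^\dag{\bf H}_2^\dag\left(a{\bf H}_2{\bf H}_2^\dag+{\bf I}_{n_d}\right)^{-1}{\bf H}_2{\bf H}_1 .
\end{equation}
Optimizing over ${\bf b}$ gives the SNR $\gamma=a\rho\lmax$, with $\lmax$ the maximum eigenvalue of ${\bf Q}$.

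\section{Statistical Properties of $\lmax$}
Let $q=\min(n_d,n_r)$, $p=\max(n_d,n_r)$, $s=\min(n_s,q)$, $t=\max(n_s,q)$, and
\[
C=\prod_{i=1}^q\Gamma(q-i+1)\Gamma(p-i+1).
\]
For a given position $(i,j)$, we abbreviate $\theta=2q+p-i-j-s$ and $\tau=s+i+j-q-2$.

\subsection{Exact Expressions for the cdf}
The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1]{Zhong}}]\label{thm:cdf}
For all $n_s,n_r,n_d\ge1$, $a\ge0$ and $x>0$, the cdf of $\lmax$ is
\begin{equation}\label{eq:cdf}
{\cal F}_{\lmax}(x)=\frac{(-1)^{n_s(t-n_s)}}{C}\det{\bf\Phi}(x),
\end{equation}
where the $q\times q$ matrix ${\bf\Phi}(x)$ has entries
\begin{equation}\label{eq:Phi}
[{\bf\Phi}(x)]_{i,j}=
\begin{cases}
\displaystyle(-1)^{q-s-i}\sum_{l=0}^{q-i+j-1}\binom{q-i+j-1}{l}a^l\,\Gamma(p+l+i-j), & i\le q-s,\\[3mm]
\displaystyle\sum_{l=0}^{\tau}\binom{\tau}{l}a^l\,\Gamma(\theta+l+1)-e^{-ax}B(x), & i>q-s,
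\end{cases}
\end{equation}
with
\begin{equation}\label{eq:B}
B(x)=2\sum_{k=0}^{t-i}\frac{x^k}{k!}\sum_{l=0}^{\tau+k}\binom{\tau+k}{l}a^l\,x^{\frac{\theta+l-k+1}{2}}K_{\theta+l-k+1}(2\sqrt x).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:cdf}.
\end{IEEEproof}

The two kinds of rows and the signs in Theorem \ref{thm:cdf} are only a matter of presentation. For integers $m\ge0$, define
\begin{equation}\label{eq:J}
J_m(x)=\int_0^\infty\sigma^{p+q-2}\left(a+\frac1\sigma\right)^m e^{-\sigma-x(a+1/\sigma)}\,d\sigma .
\end{equation}
The proof first shows that
\begin{equation}\label{eq:M}
{\cal F}_{\lmax}(x)=\frac{\det{\bf M}(x)}{C},\qquad
[{\bf M}(x)]_{r,c}=J_{r+c}(0)-\sum_{k=0}^{n_s-r-1}\frac{x^k}{k!}J_{r+c+k}(x),
\end{equation}
where $0\le r,c\le q-1$. The matrix ${\bf\Phi}(x)$ is ${\bf M}(x)$ with its rows reordered and some of them negated.

\subsection{Exact Expressions for the pdf}
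In \cite[Theorem 2]{Zhong}, the pdf is a sum of $s$ determinants. Since the derivative of ${\bf M}(x)$ turns out to have rank one, a single determinant suffices.

\begin{theorem}\label{thm:pdf}
For $x>0$, the pdf of $\lmax$ is
\begin{equation}\label{eq:pdf}
f_{\lmax}(x)=-\frac1C\det\begin{pmatrix}{\bf M}(x)&\bm\alpha\\ \bm\beta^T&0\end{pmatrix},
\end{equation}
where, for $0\le r,c\le q-1$, we set $\beta_c=J_{n_s+c}(x)$, $\alpha_r=x^{n_s-r-1}/(n_s-r-1)!$ if $r<n_s$, and $\alpha_r=0$ otherwise.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:pdf}.
\end{IEEEproof}

\section{Performance Analysis}
Let $a>0$. Since $\gamma=a\rho\lmax$, the outage probability at threshold $\gamma_{\sf th}$ follows from (\ref{eq:M}) as
\begin{equation}
P_{\sf out}(\gamma_{\sf th})=\frac1C\det{\bf M}\!\left(\frac{\gamma_{\sf th}}{a\rho}\right).
\end{equation}
The average symbol error rate and the ergodic capacity are expectations of functions of $\gamma$, and hence are single integrals against (\ref{eq:pdf}). We refer to \cite[Sec.~IV]{Zhong} for a detailed study of these quantities.

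\section{Conclusion}
This paper rederived the exact cdf of the maximum eigenvalue in MIMO dual-hop AF systems by an induction on the number of source antennas. Subtracting the Gaussian columns from the matrix that bounds them removed both the correlated Wishart theory and the separate analysis of the singular case. The form in which the cdf emerged also gave the pdf as a single determinant.

\appendices

\section{Proof of Theorem \ref{thm:cdf}}\label{app:cdf}
For every integer $k$, let
\[
P_k(v)=1-e^{-v}\sum_{l=0}^{k-1}\frac{v^l}{l!},
\]
so that $P_k\equiv1$ when $k\le0$. In the determinants below, $r$ and $c$ run over $0,\dots,q-1$, and $j$ runs over $1,\dots,q$. We begin with a lemma, which combines the two conditional formulas quoted in \cite{Zhong} in one expression.

\begin{lemma}\label{lem}
Let $n\ge0$, ${\bf G}\in\mathcal{CN}^{q\times n}$, and ${\bf Z}={\sf diag}(z_1,\dots,z_q)$ with $0<z_1<\dots<z_q$. Then
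\begin{equation}\label{eq:lem}
\Pi_n({\bf z})\triangleq\Pr\left({\bf G}{\bf G}^\dag\prec{\bf Z}\right)=\frac{\det\left[z_j^r\,P_{n-r}(z_j)\right]}{\Delta({\bf z})}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $n=0$, both sides equal $1$. To pass from $n$ to $n+1$ columns, move the extra column ${\bf g}$ to the right side of the inequality. The law of the other columns is unitarily invariant, so
\begin{equation}\label{eq:step}
\Pi_{n+1}({\bf z})={\tt E}\{\Pi_n({\bf y})\},
\end{equation}
where $y_1\le\dots\le y_q$ are the eigenvalues of ${\bf Z}-{\bf g}{\bf g}^\dag$, and $\Pi_n({\bf y})=0$ if $y_1\le0$.

We first find the law of ${\bf y}$. The variables $w_j=|g_j|^2$ are independent unit exponentials, and the characteristic polynomial of ${\bf Z}-{\bf g}{\bf g}^\dag$ is
\begin{equation}\label{eq:char}
\prod_k(\zeta-y_k)=\prod_k(\zeta-z_k)+\sum_jw_j\prod_{k\ne j}(\zeta-z_k).
\end{equation}
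By Lagrange interpolation, every real monic polynomial of degree $q$ equals the right side for exactly one real ${\bf w}$. All $w_j$ are positive precisely when this polynomial has sign $(-1)^{q-j}$ at each $z_j$, that is, when its roots satisfy
\begin{equation}\label{eq:box}
y_1<z_1<y_2<z_2<\dots<y_q<z_q .
\end{equation}
Thus ${\bf y}\mapsto{\bf w}$ is a smooth bijection from the box (\ref{eq:box}) onto $(0,\infty)^q$. Differentiating (\ref{eq:char}) gives
\[
-\sum_j\prod_{k\ne j}(\zeta-y_k)\,dy_j=\sum_j\prod_{k\ne j}(\zeta-z_k)\,dw_j .
\]
The coefficient matrix of the $q$ polynomials on the left has determinant $\pm\Delta({\bf y})$, because its product with the Vandermonde matrix of ${\bf y}$ is diagonal with determinant $\pm\Delta({\bf y})^2$. The same holds on the right with ${\bf z}$, so $|\det(\partial{\bf w}/\partial{\bf y})|=\Delta({\bf y})/\Delta({\bf z})$. Taking traces gives $\sum_jw_j=\sum_j(z_j-y_j)$. Hence, with $z_0=0$, (\ref{eq:step}) reads
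\begin{equation}\label{eq:rec}
e^{\sum_jz_j}\Delta({\bf z})\Pi_{n+1}({\bf z})
=\int_{z_0}^{z_1}\!dy_1\cdots\int_{z_{q-1}}^{z_q}\!dy_q\;e^{\sum_jy_j}\Delta({\bf y})\Pi_n({\bf y}).
\end{equation}

Now put $\phi_{n,r}(v)=v^re^vP_{n-r}(v)$, so that the integrand is $\det[\phi_{n,r}(y_j)]$ by the induction hypothesis. Since $(e^vP_{k+1})'=e^vP_k$ for every integer $k$, we have
\begin{equation}\label{eq:key}
\phi_{n+1,r}'=\phi_{n,r}+r\,\phi_{n,r-1},\qquad\phi_{n+1,r}(0)=0,
\end{equation}
where the term $r\,\phi_{n,r-1}$ is absent for $r=0$. By row operations, the integrand therefore equals $\det[\phi_{n+1,r}'(y_j)]$. Its $j$-th column depends only on $y_j$, so the integral is
\[
\det\left[\phi_{n+1,r}(z_j)-\phi_{n+1,r}(z_{j-1})\right]=\det\left[\phi_{n+1,r}(z_j)\right],
\]
where the columns telescope because $\phi_{n+1,r}(z_0)=0$. This is (\ref{eq:lem}) for $n+1$.
\end{IEEEproof}

The rest of the proof uses two classical facts. First, the nonzero eigenvalues $\sigma_1>\dots>\sigma_q$ of ${\bf H}_2^\dag{\bf H}_2$ have the density \cite{James}
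\begin{equation}\label{eq:wishart}
\frac1C\,\Delta(\bm\sigma)^2\prod_j\sigma_j^{p-q}e^{-\sigma_j}.
\end{equation}
Second, whenever the products $f_rh_c$ are integrable, expanding both determinants gives Andr\'eief's identity (see, e.g., \cite{Kuijlaars}),
\begin{equation}\label{eq:andreief}
\int_{\sigma_1>\dots>\sigma_q>0}\det[f_r(\sigma_j)]\det[h_c(\sigma_j)]\,d\bm\sigma=\det\left[\int_0^\infty f_rh_c\,d\sigma\right].
\end{equation}

\emph{1) Conditioning on the second hop.} Let $u_j=a+1/\sigma_j$, so that $0<u_1<\dots<u_q$. The singular value decomposition of ${\bf H}_2$ turns (\ref{eq:Q}) into
\[
{\bf Q}={\bf G}^\dag{\sf diag}({\bf u})^{-1}{\bf G},\qquad{\bf G}={\bf U}^\dag{\bf H}_1,
\]
where the $q$ orthonormal columns of ${\bf U}$ are right singular vectors of ${\bf H}_2$. Given ${\bf H}_2$, we have ${\bf G}\in\mathcal{CN}^{q\times n_s}$. Since $\lmax$ is the squared operator norm of ${\sf diag}({\bf u})^{-1/2}{\bf G}$, the event $\lmax<x$ is the event ${\bf G}{\bf G}^\dag\prec x\,{\sf diag}({\bf u})$. Apply Lemma \ref{lem} with ${\bf z}=x{\bf u}$. The factors $x^r$ cancel against $\Delta(x{\bf u})/\Delta({\bf u})$, leaving
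\begin{equation}\label{eq:cond}
\Pr(\lmax<x\mid{\bf H}_2)=\frac{\det\left[u_j^r\,P_{n_s-r}(xu_j)\right]}{\Delta({\bf u})}.
\end{equation}
This is continuous in $x>0$, so it also equals $\Pr(\lmax\le x\mid{\bf H}_2)$.

\emph{2) Averaging.} We have $\Delta(\bm\sigma)^2=\Delta({\bf u})^2\prod_j\sigma_j^{2q-2}$. When (\ref{eq:cond}) is multiplied by (\ref{eq:wishart}), one factor $\Delta({\bf u})$ cancels and the other is $\det[u_j^c]$. By (\ref{eq:andreief}),
\begin{equation}\label{eq:Mint}
{\cal F}_{\lmax}(x)=\frac1C\det\left[\int_0^\infty\sigma^{p+q-2}e^{-\sigma}u^{r+c}P_{n_s-r}(xu)\,d\sigma\right],\qquad u=a+\frac1\sigma .
\end{equation}
The integrals converge because $r+c\le p+q-2$. Inserting the definition of $P_{n_s-r}$ gives (\ref{eq:M}).

\emph{3) Reading off the entries.} Expand $(a+1/\sigma)^m$ in (\ref{eq:J}) by the binomial theorem, and use $\int_0^\infty\sigma^{\nu-1}e^{-\sigma-x/\sigma}d\sigma=2x^{\nu/2}K_\nu(2\sqrt x)$ \cite[Eq.~(3.471.9)]{GR}. With $\nu=p+q-1-m$, this gives
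\begin{align*}
J_m(0)&=\sum_{l=0}^m\binom ml a^l\,\Gamma(\nu+l)\qquad(m\le p+q-2),\\
J_m(x)&=2e^{-ax}\sum_{l=0}^m\binom ml a^l\,x^{\frac{\nu+l}2}K_{\nu+l}(2\sqrt x)\qquad(x>0).
\end{align*}
Put $c=j-1$ and compare (\ref{eq:M}) with (\ref{eq:Phi}).
\begin{itemize}
\item For $i>q-s$, take $r=i-1-(q-s)$. Then $r+c=\tau$, $p+q-1-\tau=\theta+1$ and $n_s-r-1=t-i$. Hence row $i$ of ${\bf\Phi}$ is row $r$ of ${\bf M}$.
\item For $i\le q-s$, take $r=q-i$. Then $r\ge s=n_s$, so the sum in (\ref{eq:M}) is empty. Also $r+c=q-i+j-1$ and $p+q-1-(r+c)=p+i-j$. Hence row $i$ of ${\bf\Phi}$ is $(-1)^{q-s-i}$ times row $r$ of ${\bf M}$.
\end{itemize}
Thus ${\bf\Phi}$ lists the rows of ${\bf M}$ in the order $q-1,\dots,s,0,\dots,s-1$, which has $\binom{q-s}2+s(q-s)$ inversions, and its sign factors multiply to $(-1)^{\binom{q-s}2}$. It follows that $\det{\bf M}=(-1)^{s(q-s)}\det{\bf\Phi}$. Since $s(q-s)=n_s(t-n_s)$, this proves (\ref{eq:cdf}). \hfill$\blacksquare$

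\section{Proof of Theorem \ref{thm:pdf}}\label{app:pdf}
For $k\ge1$, the derivative of $P_k(xu)$ in $x$ is $u^kx^{k-1}e^{-xu}/(k-1)!$, and for $k\le0$ it is zero. The factor $e^{-xu}$ justifies differentiating the integrals in (\ref{eq:Mint}) for $x>0$. The powers of $u$ combine to $u^{n_s+c}$, which does not depend on $r$, so ${\bf M}'(x)=\bm\alpha\bm\beta^T$. By Jacobi's formula, $(\det{\bf M})'=\bm\beta^T{\sf adj}({\bf M})\,\bm\alpha$. Expanding the determinant in (\ref{eq:pdf}) along its last row and column gives the negative of this quantity, as required. \hfill$\blacksquare$

\end{document}
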